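# Classification and enumeration of additive Hadamard codes over $\mathbb Z_{p^s}$ and mixed alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known classifications of $\mathbb Z_{p^s}$-linear generalized Hadamard codes concern one recursively constructed family, which has $\exp(O(\sqrt{\log n}))$ classes of length $n$. We treat all such codes, over all mixed alphabets. We parametrize them, and we decide when two are equivalent, provided each additive group has at least three cyclic factors of maximal order. For every prime $p$ and every $s\ge3$ we obtain an asymptotically exact formula for the total number of classes. In particular, there are $\Theta(2^{n/4-(t+1)^2/3})$ inequivalent $\mathbb Z_8$-linear Hadamard codes of length $n=2^t$.

## 1. Introduction

Fix a prime $p$. A *generalized Hadamard (GH) code* of length $n$ is a set $C\subset\mathbb F_p^n$ of $pn$ words, with $\mathbf 0\in C=C+\mathbf 1$, in which the difference of two words is either constant or contains each symbol $n/p$ times. For $p=2$ these are the binary Hadamard codes. Two codes are *equivalent* if they differ by a monomial map and a translation.

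Identify $\mathbb Z_{p^k}$ with $R_k=p^{-k}\mathbb Z/\mathbb Z$, and write $\theta=\sum_{i\ge1}d_i(\theta)p^{-i}$ in base $p$. A *Gray function* is a function
$$F=d_1+\sum_{i\ge2}\alpha_id_i,\qquad \alpha_i\in\mathbb F_p .$$
Carlet's Gray map [6], in its usual $p$-ary form, lists the values of the $p^{k-1}$ Gray functions on $R_k$. An *additive GH code* is a GH code that is the Gray image of a subgroup of some $R_{k_1}\times\dots\times R_{k_m}$. It is *$\mathbb Z_{p^s}$-linear* if all $k_j=s$. The problem is to classify and count these codes.

### Previous results

Krotov and Villanueva [9] completed the case $\mathbb Z_2\mathbb Z_4$. They wrote the codewords as a fixed function composed with affine functions on an abelian group. That idea is our starting point.

For larger alphabets, work has concentrated on the *standard* codes $H^{t_1,\dots,t_s}$, one for each additive group [3, 4, 7, 8, 13]. The best result is due to Bhunia [1]. For $t\ge3$, the standard codes of length $p^t$, over all $s$, form $\mathcal P(t+1)-\mathcal P(t)$ classes if $p$ is odd, and one fewer if $p=2$. Here $\mathcal P$ is the partition function. Recursive families also exist over mixed alphabets [5], and those over $\mathbb Z_2\mathbb Z_4\mathbb Z_8$ and $\mathbb Z_p\mathbb Z_{p^2}$ have been classified (see [2]).

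Krotov [8] proved that every additive Hadamard code over $\mathbb Z_{2^s}$ becomes standard after its coordinates are permuted and multiplied by units. This has been read as saying that every $\mathbb Z_{2^s}$-linear Hadamard code is equivalent to a standard one [1, Section 1]. That reading is incorrect, because multiplication by a unit can change the class of the Gray image.

For example, take the $\mathbb Z_8$-code generated by
$$(1,1,1,7),\quad(0,4,0,4),\quad(0,0,4,4).$$
It is a standard code with one coordinate negated, so its image is a Hadamard code. The images of $(1,1,1,7)$ and $(2,2,2,6)$ add up to the image of $(3,3,3,1)$, which is not a codeword. So the image is nonlinear, whereas all standard codes of length 16 are linear. (The sign change is a closed-quadruple switching in the sense of Orrick [11].) The results of [1] on the standard family are unaffected, but they leave the general problem open.

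### Results

Let $A$ be a finite abelian $p$-group and $z\in A$ an element of order $p$. Throughout, $p^s$ is the exponent of $A$, $V=p^{s-1}A$, and $r=\dim V$ is the number of cyclic factors of order $p^s$. Put
$$\hat A=\operatorname{Hom}(A,\mathbb Q/\mathbb Z),\qquad X=\{\chi\in\hat A:\chi(z)=1/p\}.$$
The group $U$ of residues $u\equiv1\pmod p$ modulo $p^s$ acts on $X$ by multiplication. For a transversal $T$ of its orbits, let $C(A,T)$ be the Gray image of $\{(\chi(a))_{\chi\in T}:a\in A\}$, where a character of order $p^k$ has alphabet $R_k$.

**Theorem 1.** *The additive GH codes are exactly the codes $C(A,T)$.*

The *frame* of $T$ is
$$\overline T=\{u\chi:\ \chi\in T,\ u\in U,\ pu\chi=p\chi\}.$$
Replacing $\chi$ of order $p^k\ge p^2$ by $(1+jp^{k-1})\chi$ replaces $F\circ\chi$ by $(F+jd_k)\circ\chi$. So the frame determines the code up to the order of coordinates.

Two further notions are needed for $p=2$.

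- If $p^s=8$ and $b\in A$, let $T^b$ be obtained from $T$ by negating each $\chi$ for which $\chi(b)$ has order 8.
- Call $C(A,T)$ *special* if $p=2$ and there is $w\in A$ with $2^{s-2}w=z$ such that $\overline T$ contains $X_w=\{\chi\in\hat A:\chi(w)=2^{1-s}\}$. The standard binary codes are special, with $w$ the all-two word.

Primes denote the corresponding data of a second code.

**Theorem 2 (classification).** *Let $s,s'\ge3$ and $r,r'\ge3$. The codes $C(A,T)$ and $C(A',T')$ are equivalent if and only if $s=s'$ and one of the following holds.*

1. *Some isomorphism $(A,z)\to(A',z')$ pulls $\overline{T'}$ back to $\overline T$ or, when $p^s=8$, to some $\overline{T^b}$.*
2. *Both codes are special and $A/\langle w\rangle\cong A'/\langle w'\rangle$.*

*If $C(A,T)$ is not special, its permutation automorphism group is the stabilizer of $\overline T$ in $\operatorname{Aut}(A,z)$.*

**Theorem 3 (enumeration).** *Fix $p$ and $s\ge3$. Let $N_{p,s}(t)$ be the number of classes of all $\mathbb Z_{p^s}$-linear GH codes of length $n=p^t$, and put $Q=p^{(s-2)n/p^{s-1}}$. As $t\to\infty$,*
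$$N_{p,s}(t)\sim Q\sum_A\frac{\omega(A)}{|\operatorname{Aut}A|},\qquad 
\omega(A)=\begin{cases}p(p^r-1),&p^s\ne8,\\ 4(1-2^{-r}),&p^s=8,\end{cases}$$
*where $A$ runs over the abelian groups of order $p^{t+1}$ and exponent $p^s$. Consequently*
$$N_{p,s}(t)=\Theta\big(Q\,p^{-t(t+1)/s}\big)\ \ (p^s\neq 8),\qquad N_{2,3}(t)=\Theta\big(2^{\,n/4-(t+1)^2/3}\big).$$
*The number of classes of additive GH codes of length $n$, over all alphabets together, is $p^{\,n/p^2+O(t^2)}$.*

Already at length 256 there are more than $10^{12}$ classes of $\mathbb Z_8$-linear Hadamard codes, against 7 standard classes over all $\mathbb Z_{2^s}$.

Theorems 1 and 3 have no restriction on $r$. We do not decide equivalence when $r\le2$; those codes give a vanishing fraction of the classes counted by $N_{p,s}(t)$. Some restriction in Theorem 2 is necessary, since standard codes with $r=1$ can be equivalent to codes with a different $s$ [4].

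## 2. Gray functions and characters

The *columns* of $C(A,T)$ are the functions $F\circ\chi:A\to\mathbb F_p$ with $\chi\in T$. We write $[P]$ for 1 if $P$ holds and 0 otherwise.

**Proof of Theorem 1.** The theorem extends the monomial classifications in [8, 12]. We use independence of characters, as in [14]. Put $E(\theta)=e^{2\pi i\theta}$. For $\theta,\theta'\in R_k$,
$$\sum_F E\Big(\frac{F(\theta)-F(\theta')}p\Big)=\sum_{\substack{u\bmod p^k\\ u\equiv1\ (p)}}E\big(u(\theta-\theta')\big).$$
Indeed, both sides equal $p^{k-1}E(\theta-\theta')$ if $p(\theta-\theta')=0$, and both vanish otherwise.

Let $A\le\prod_j R_{k_j}$ have coordinate maps $\chi_j$. If its image is a GH code, it contains $\mathbf 1$, so $A$ contains $z=(1/p,\dots,1/p)$. Assume that $z\in A$. A sum of $p$th roots of unity vanishes exactly when all roots occur equally often. So the image is a GH code if and only if, for all $a\in A$,
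$$\sum_j\sum_uE(u\chi_j(a))=\begin{cases}(|A|/p)\,E(c/p),&a=cz,\\0,&a\notin\langle z\rangle.\end{cases}$$
The right side equals $\sum_{\chi\in X}E(\chi(a))$. By independence of characters, the condition says that the $u\chi_j$ list $X$ without repetition. Equivalently, each $\chi_j$ has order $p^{k_j}$ and the $\chi_j$ form a transversal.

Finally, any transversal $T$ generates $\hat A$, so $a\mapsto(\chi(a))_{\chi\in T}$ is injective. ∎

Put $q=p$ for odd $p$, and $q=4$ for $p=2$.

**Lemma 4.** *Let $F,F'$ be Gray functions.*

(a) *For $\chi\in\hat A$ and $H\le A$, the periods of $F\circ\chi$ on any coset of $H$ form the group $H\cap\ker\chi$.*

(b) *On $R_k$ we have $F(-p^{-k}-\theta)=-F(\theta)+\mathrm{const}$. If $c\in R_k$ and $qc=0$, then $\theta\mapsto\theta+c$ permutes the Gray functions up to additive constants.*

(c) *Suppose $F'(c+u\theta)=\kappa F(\theta)+\mathrm{const}$ on $R_k$, where $c\in R_k$ and $p\nmid u$. Then $u\equiv\kappa\pmod p$, and one of the following holds:*
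$$(+)\quad u\equiv1\ (\mathrm{mod}\ p^{k-1}),\ \ qc=0;\qquad\quad(-)\quad u\equiv-1\ (\mathrm{mod}\ p^{k-1}),\ \ q(c+p^{-k})=0.$$

*Proof.* (a) Every nonzero subgroup of $R_k$ contains $1/p$, and $F(\theta+1/p)=F(\theta)+1$.

(b) The first substitution replaces each digit $d$ by $p-1-d$. For the second, use the identity in (a) and, for $p=2$, the identity $F(\theta+\frac14)=F(\theta)+d_2(\theta)+\mathrm{const}$.

(c) Shifting $\theta$ by $1/p$ gives $u\equiv\kappa$. For $k=1$ both alternatives hold, so let $k\ge2$. By (b) we may replace $(c,u,\kappa)$ by $(-p^{-k}-c,-u,-\kappa)$. This interchanges $(+)$ and $(-)$.

Let $j\in\{1,\dots,p-1\}$ be the residue of $u$. Shifting $\theta$ by $p^{-2}$ and subtracting gives
$$[d_2(c+u\theta)\ge p-j]=\kappa\,[d_2(\theta)=p-1]+\mathrm{const}.$$
The sizes of the level sets force $j\in\{1,p-1\}$, so we may assume $j=1$. Then $\xi\mapsto pc+u\xi$ maps the arc $I=\{\xi\in R_{k-1}:d_1(\xi)=p-1\}$ onto $I$ or, if $p=2$, possibly onto $I+\frac12$.

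If $k\ge3$, the arc has $p^{k-2}\ge2$ points and covers at most half of $R_{k-1}$. Its image is an arc that shares all but one of its points with its translate by $up^{1-k}$. This forces $u\equiv\pm1\pmod{p^{k-1}}$, which also holds for $k=2$. After the replacement above we may assume $u\equiv1\pmod{p^{k-1}}$. The image of $I$ is then $I+pc$, so $qc=0$. ∎

Multiplying $\chi$ by $u\in U$ changes neither its kernel, nor its values in $R_1$, nor the position or value of the last nonzero digit of any $\chi(a)$. So a character in $X$ with prescribed properties of these kinds can be taken in $T$.

**Lemma 5.**

(a) *If $z\notin N\le A$, then $T\cap N^\perp$ generates $N^\perp$. The columns of $C(A,T)$ that are constant on the cosets of $N$ are the columns of $C(A/N,T\cap N^\perp)$.*

(b) *Let $W\le A[p]$ have dimension at least 2. For $\chi\in X$ and $a\in A$, there is $\tilde\chi\in X$ with $\tilde\chi(a)=\chi(a)$ and $\tilde\chi(W)\ne0$.*

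(c) *If $r\ge2$, the characters of order $p^s$ in $T$ generate $\hat A$.*

*Proof.* (a) The set $X\cap N^\perp$ is a nontrivial coset of a subgroup of index $p$ in $N^\perp$, so it generates $N^\perp$. The rest follows from Lemma 4(a).

(b) If $W\subset\langle z,a\rangle$, then $z\in W$ by dimension, and $\chi$ itself works. Otherwise add to $\chi$, if necessary, a character that vanishes on $\langle z,a\rangle$ but not on $W$.

(c) By (b) with $W=V$, an element killed by these characters is killed by all of $X$, so it is zero. ∎

Call $b\in A$ *admissible* if $z\notin\langle b\rangle$. Write $b^*=p^{s-1}b$, and let $\mathcal B=\{b:b^*\notin\langle z\rangle\}$ be the set of admissible elements of order $p^s$. If $r\ge2$, then $V\setminus\langle z\rangle$ spans $V$. Hence each $\chi$ of order $p^s$ has $\chi(b^*)\ne0$ for some $b\in\mathcal B$.

## 3. Kernel permutations

A *kernel permutation* is a permutation $\sigma$ of $A$ such that $f\circ\sigma-f$ is constant for every column $f$. Translations by elements of $A[p]$ are examples. The next lemma extends the known computation of the kernel of the standard codes [3, 7].

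**Lemma 6.** *Let $s\ge3$ and $r\ge2$. A kernel permutation is either a translation by an element of $A[p]$ or, for $p=2$, a reflection $b\mapsto a-b$ with $\chi(2a)=-2^{1-s}$ for all $\chi\in T$.*

*Proof.* Let $a=\sigma(0)$. For $\chi\in T$, the digits of $\chi(\sigma b)$ are the sums modulo $p$ of those of $\chi(a)$ and $\chi(b)$. Therefore
$$\chi(a+b-\sigma b)=\sum_{i\ge2}p^{1-i}\,\big[d_i(\chi(a))+d_i(\chi(b))\ge p\big].$$
Let $b$ be admissible. The right side vanishes when $\chi(b)=0$, so $a+b-\sigma b=mb$ for some integer $m$, by Lemma 5(a).

Suppose that $\chi(b)$ has order $p^i\ge p^2$, and put $\beta=d_i(\chi(b))$. Multiplying the displayed equation by $p^{i-2}$ shows that $p\mid m$. It also shows that $\mu(b)=m/p\bmod p$, which does not depend on $\chi$, satisfies
$$\mu(b)\,\beta\equiv\big[d_i(\chi(a))+\beta\ge p\big]\pmod p.\tag{1}$$

*Odd $p$.* For a fixed admissible $b$ of order at least $p^2$, every $\beta\ne0$ occurs, so $\mu(b)=0$. Now fix $\chi\in T$ of order $p^s$ and $2\le i\le s$. Some multiple $b$ of an element of $\mathcal B$ has $\chi(b)=-p^{-i}$, and then (1) gives $d_i(\chi(a))=0$. By Lemma 5(c), $pa=0$. So $\sigma$ is the translation by $a$.

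*The case $p=2$.* Now (1) says that $d_i(\chi(a))=\mu(b)$ whenever $\chi(b)$ has order $2^i\ge4$. Fix $b\in\mathcal B$. Applying this to the multiples $2^{s-i}b$ shows that $\chi(2a)$ is the same for all $\chi\in T$ with $\chi(b^*)\ne0$.

Take $c\in\mathcal B$ with $c^*\ne b^*$. For $2\le i<s$, some $\chi\in X$ has $\chi(b)=2^{-s}$ and $\chi(c)=2^{-i}$, because $\langle b\rangle\oplus\langle c\rangle$ contains $z$ only if $z=b^*+c^*$. Hence every $\chi\in T$ with $\chi(b^*)\ne0$ satisfies
$$d_2(\chi(a))=\dots=d_{s-1}(\chi(a))=\mu(c),\qquad d_s(\chi(a))=\mu(b).\tag{2}$$

Suppose that $\mu(b)=1$ and $\mu(c)=0$. Then $a$ has order $2^s$. By (2) with $b$ and $c$ exchanged, every $\chi\in T$ with $\chi(c^*)\ne0$ has $\chi(2a)=-2^{2-s}\ne0$. Adding a suitable element of $2\hat A$ to such a $\chi$ gives a character in $X$ that kills $2a$ but not $c^*$. This is a contradiction.

So $\mu$ is constant on $\mathcal B$. If $\mu=0$, then $2a=0$ by (2) and Lemma 5(c). If $\mu=1$, then $\chi(2a)=-2^{1-s}$ for all $\chi\in T$ of order $2^s$. Lemma 5(c) gives $2^{s-1}a=z$, so every $\chi\in T$ has order $2^s$. Digitwise addition of $\chi(a)$ is then the map $\theta\mapsto\chi(a)-\theta$, so $\sigma(b)=a-b$. ∎

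An equivalence from $C(A,T)$ to $C(A',T')$ is a bijection $\pi:A\to A'$ together with a matching $f\leftrightarrow f'$ of columns such that $f'\circ\pi=\kappa_ff+\mathrm{const}$, with $\kappa_f\ne0$. The words indexed by $\pi(b+z)$ and $\pi(b)$ differ in every position, so their difference is constant. Thus $\kappa_f=\kappa$ is independent of $f$, and
$$\pi(b+z)=\pi(b)+\kappa z'.\tag{3}$$
Conjugation by $\pi$ carries kernel permutations to kernel permutations.

**Lemma 7.** *Let $p=2$, $s,s'\ge3$ and $r,r'\ge2$. An equivalence conjugates the translation by any $x\in A[2]\cap2A$ into a translation.*

*Proof.* Suppose it gives a reflection $b\mapsto a-b$. Then $\overline{T'}=\{\chi:\chi(2a)=-2^{1-s'}\}$. Choose a character $\varepsilon$ of order 2 with $\varepsilon(a)=\frac12$. Since $\overline{T'}+\varepsilon=\overline{T'}$, adding $d_1\circ\varepsilon$ permutes the columns of the second code. So adding $h=d_1\circ\varepsilon\circ\pi$ permutes the columns of the first code up to constants, and $h(b+x)=h(b)+1$.

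Write $x=2v$, and take any $\chi\in T$ with $\chi(x)\ne0$. The function $g=d_1\circ\chi+h$ is a column up to a constant, and it has period $x$. Its character therefore kills $2v$, so $g(b+v)-g(b)$ is constant. Since $\chi(v)=\pm\frac14$, we obtain
$$h(b+v)-h(b)=d_1(2\chi(b))+\mathrm{const}.$$
By Lemma 4(a), $\ker 2\chi$ is the same for all such $\chi$. Hence $\langle2\chi\rangle$ is the same for all $\chi\in X$ with $\chi(x)\neq 0$. This set of characters is nonempty and invariant under adding $2\hat A$. So $4\hat A$ is cyclic, contrary to $s\ge3$ and $r\ge2$. ∎

## 4. Equivalences are piecewise affine

In Sections 4 and 5 we assume $s,s',r,r'\ge3$. Let $\pi$ be an equivalence and put $o=\pi(0)$.

**Lemma 8.** *For every admissible $y\in A$ there is a cyclic group $M_y\le A'$, with $z'\notin M_y$, such that $\pi$ maps the cosets of $\langle py\rangle$ onto the cosets of $M_y$. Moreover, there are $\eta(y)=\pm1$ and $c_y\in A'$ with*
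$$\pi(b+y)\equiv\eta(y)\pi(b)+c_y\pmod{M_y}\quad\text{for all }b.$$
*If $\eta(y)=1$, then $pc_y\in M_y$. If $\eta(y)=-1$, then $p=2$, $y\notin2A$, and $\chi'(2c_y)=-2^{1-s'}$ for all $\chi'\in T'\cap M_y^\perp$.*

*Proof.* Use induction on the order of $y$. If $py=0$, take $M_y=0$. Otherwise the induction hypothesis gives $\eta(py)=1$. So $\pi$ maps the cosets of $\langle py\rangle$ onto those of $M_y=M_{py}+\langle c_{py}\rangle$. By (3), $z'\notin M_y$.

A translation by an element of $M_y[p]$ pulls back to a kernel permutation that preserves every coset of $\langle py\rangle$. This is not a reflection, because $2A$ is not cyclic. By Lemma 6 it is a translation by an element of $\langle py\rangle[p]$. Thus $|M_y[p]|\le p$, and $M_y$ is cyclic.

By Lemma 5(a), $\pi$ induces an equivalence between the codes on $A/\langle py\rangle$ and $A'/M_y$. Each quotient keeps its exponent and at least two cyclic factors of maximal order. Translation by $y$ is a kernel permutation of the first quotient. Lemmas 6 and 7 now give the remaining assertions. ∎

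**Proposition 9.** *The function $\eta$ extends to a homomorphism $A\to\{\pm1\}$. If $A_0$ is its kernel, there is an injective homomorphism $L:A_0\to A'$ such that*
$$\pi(b+x)=\pi(b)+\eta(b)L(x)\qquad(b\in A,\ x\in A_0).\tag{4}$$
*Moreover, $s=s'$, $z\in A_0$ and $L(z)=\kappa z'$.*

*Proof.* Write $x\perp y$ if $\langle x\rangle\cap\langle y\rangle=0$. Since $\dim V\ge3$, the vectors outside any three lines span $V$. Taking preimages under $y\mapsto y^*$ gives:

(G) For any $x_1,x_2\in A$, the admissible $y$ with $y\perp x_1$ and $y\perp x_2$ generate $A$.

Put $g_y(b)=\pi(b+y)-\eta(y)\pi(b)$, which lies in $c_y+M_y$. Let $x\perp y$ be admissible, with $\eta(x)=1$. Expanding $\pi(b+x+y)$ in two ways gives
$$g_x(b+y)-\eta(y)g_x(b)=g_y(b+x)-g_y(b).$$
The left side lies in $M_x$ and the right side lies in $M_y$. These groups meet trivially, since $\pi\langle px\rangle=o+M_x$ and $\pi\langle py\rangle=o+M_y$. Therefore
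$$g_x(b+y)=\eta(y)g_x(b).\tag{5}$$

For odd $p$ we have $\eta=1$. For $p=2$, take $x=2v$ with $v\in\mathcal B$. Then $g_x(0)\in M_v\setminus M_x$, so it has order $2^{s-1}\ge4$. By (5) and (G), $g_x(b)=\eta_x(b)g_x(0)$ for a unique homomorphism $\eta_x:A\to\{\pm1\}$. This homomorphism agrees with $\eta$ on all admissible $y\perp x$. By (G) it does not depend on $x$. Every admissible $y$ satisfies $y\perp x$ for some such $x$, so $\eta_x$ extends $\eta$.

For any $p$, put $L(x)=\pi(x)-o$ for $x\in A_0$. By (5) and (G), equation (4) holds for admissible $x\in A_0$. The set of $x\in A_0$ for which (4) holds for all $b$ is closed under addition, and $L$ is additive on it. Since $\dim p^{s-1}A_0\ge2$, the admissible elements generate $A_0$. This proves (4).

The isomorphic groups $A_0$ and $L(A_0)$ have index at most 2 in $A$ and $A'$, so $s=s'$. By (3) and (4), $(\eta(z)-1)L(x)=0$ for all $x\in A_0$. Hence $\eta(z)=1$, and then $L(z)=\kappa z'$. ∎

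## 5. Proof of Theorem 2

### 5.1 Sufficiency

An isomorphism that matches the frames gives a coordinate permutation. If $p^s=8$, Lemma 4(b) shows that $a\mapsto a+b$ is an equivalence from $C(A,T^b)$ to $C(A,T)$. Indeed, $4(\chi(b)+\frac18)=0$ when $\chi(b)$ has order 8, and $4\chi(b)=0$ otherwise. So condition 1 is sufficient.

For condition 2, we show that a special code depends only on $s$ and $G=A/\langle w\rangle$. This generalizes the equivalence of $\mathbb Z_4$-linear and $\mathbb Z_2\mathbb Z_4$-linear codes in [9].

Adjoin to $A$ an element $e$ with $2e=w$, obtaining a group $\tilde A$ in which $A$ has index 2. Since $e$ has the maximal order $2^s$, we have $\tilde A\cong\langle e\rangle\oplus G$. Consider the code whose words are indexed by $\tilde A$ and whose columns are the functions
$$F\circ\chi,\qquad \chi(e)=2^{-s},\qquad F=d_1+\sum_{i=2}^s\alpha_id_i,\quad\sum_{i=2}^s\alpha_i=1.$$
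This code depends only on $s$ and $G$. The map $b\mapsto-e-b$ complements all $s$ digits of each $\chi(b)$, so it preserves each column. It also exchanges the two cosets of $A$. Hence every word is indexed by an element of $A$.

Restriction to $A$ maps these characters bijectively onto $X_w$, which meets every $U$-orbit in $X$. There are two kinds of orbit.

- An orbit of characters of order $2^{s-1}$ meets $X_w$ once. Here $d_s\circ\chi$ vanishes on $A$, and we obtain each Gray function on $R_{s-1}$ once.
- An orbit of characters of order $2^s$ meets $X_w$ in a pair $\chi$, $(1+2^{s-1})\chi$. The pair gives $F\circ\chi$ and $(F+d_s)\circ\chi$, so we obtain each Gray function on $R_s$ once.

Thus the code is $C(A,T)$, up to the order of coordinates.

### 5.2 Matching characters

For necessity, take $\pi$ as in Proposition 9 and put $A_0'=L(A_0)$. Given $\chi'\in T'$, choose a column $F'\circ\chi'$, and let $F\circ\chi$ be the matched column. By (4), for $b\in A$ and $x\in A_0$,
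$$F'\big(\chi'(\pi b)+\eta(b)\chi'(Lx)\big)=\kappa F\big(\chi(b)+\chi(x)\big)+\mathrm{const}.\tag{6}$$
By Lemma 4(a), $\chi'\circ L$ and $\chi|_{A_0}$ have the same kernel. So $\chi'\circ L=u\chi|_{A_0}$ with $p\nmid u$. Taking $b=0$ in (6) gives:

(M) If $\chi'$ and $\chi'\circ L$ have the same order $p^k$, then $(c,u)=(\chi'(o),u)$ satisfies $(+)$ or $(-)$.

We also need the following fact about $o$.

(O) If $p=2$ and $s\ge4$, then $4o=0$ or $2^{s-1}o=z'$.

To prove it, apply (M) to the $\chi'\in T'$ that are nonzero on $W=2^{s-1}A_0'$. For these, $\chi'(4o)\in\{0,-2^{2-s}\}$, so $\chi'(4o)\ne\frac12$. By Lemma 5(b), no character in $X'$ takes the value $\frac12$ at $4o$. Hence $4o=0$ or $z'\in\langle8o\rangle$. In the second case the value $\chi'(4o)$ above is nonzero, so it is $-2^{2-s}$. Then $o$ has order $2^s$ and $2^{s-1}o=z'$.

### 5.3 The case $A_0=A$

Here (M) applies to every $\chi'\in T'$. We first reduce to $o=0$.

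If $p^s\ne8$, one of the following holds:

- $q\chi'(o)=0$ for all $\chi'\in T'$;
- $q(\chi'(o)+p^{-k})=0$ for all $\chi'\in T'$, where $p^k$ is the order of $\chi'$.

For odd $p$ this follows from (M) and $u\equiv\kappa\pmod p$. For $p=2$ it follows from (M) and (O). By Lemma 4(b), the map $b\mapsto b-o$ or $b\mapsto o-b$, respectively, is an equivalence of the second code with itself. We compose $\pi$ with it. If $p^s=8$, we compose with $b\mapsto b-o$ and replace $T'$ by $(T')^{o}$.

Now $o=0$ and $\pi=L$ is an isomorphism. With $c=0$, alternative $(-)$ is possible only when $p^k\le q$, and then $(+)$ holds too. So $u\equiv1\pmod{p^{k-1}}$ for every $\chi'$. Taking $k=s$ gives $\kappa=1$. Thus $L(z)=z'$, and $L$ pulls $\overline{T'}$ back to $\overline T$. This is condition 1.

### 5.4 The case $[A:A_0]=2$

Here $p=2$. By (4), the element
$$w'=-2\pi(y)-2o-L(2y)\in A_0'\tag{7}$$
is the same for all $y\notin A_0$. For admissible $y\notin A_0$ we have $M_y=\langle L(2y)\rangle$ and $c_y\equiv\pi(y)+o$. Lemma 8 therefore gives
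$$\chi'(w')=2^{1-s}\quad\text{for all }\chi'\in T'\text{ with }\chi'(L(2y))=0.\tag{8}$$
By Lemma 5(a), $2^{s-2}w'-z'\in M_y$. By (G), there are admissible $y_1\perp y_2$ outside $A_0$. Since $M_{y_1}\cap M_{y_2}=0$, we get $2^{s-2}w'=z'$. So $\chi'(w')$ has order $2^{s-1}$ for every $\chi'\in T'$. We now show that $X'_{w'}\subset\overline{T'}$.

*Characters $\chi'\in T'$ of order $2^s$.* As $y$ runs over $A\setminus A_0$, the element $\pi(y)+o$ runs over $A'\setminus A_0'$. On this coset $\chi'$ takes every value of order $2^s$. By (7) we can therefore choose $y\notin A_0$ with $\chi'(L(2y))=0$. This $y$ is admissible, because $\langle y\rangle\cap A_0=\langle2y\rangle$ and $\chi'(Lz)\ne0$. Now (8) gives $\chi'(w')=2^{1-s}$.

*Characters $\chi'\in T'$ of order $2^k$, $k=s-1$.* It suffices to show that $\chi'(2w')=2^{1-k}$. This is automatic if $s=3$, so let $k\ge3$.

Since $\chi'$ kills $2^{s-1}o$, fact (O) gives $4o=0$. Since $w'\in A'_0$, the character $\chi'\circ L=u\chi|_{A_0}$ has order $2^k$. By (M), $u\equiv1\pmod{2^{k-1}}$.

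Apply $\chi'$ to (7). The left side has order $2^k$, and the first two terms on the right have smaller order. So $\chi(y)$ has order $2^{k+1}$ for $y\notin A_0$. Choose $y\notin A_0$ with $\chi(y)=2^{-k-1}$. Adding this value to $\theta\in R_k$ causes no carry, so (6) with $b=y$ becomes
$$F'(\chi'(\pi y)-u\theta)=F(\theta)+\mathrm{const}\qquad(\theta\in R_k).$$
In Lemma 4(c), only $(-)$ can hold for the multiplier $-u$. Hence $4\chi'(\pi y)=-2^{2-k}$, and (7) gives
$$\chi'(2w')=2^{2-k}-u\,2^{1-k}=2^{1-k}.$$

So the second code is special. Equation (4) also gives
$$\pi^{-1}(b'+x')=\pi^{-1}(b')\pm L^{-1}(x')\qquad(x'\in A'_0),$$
with opposite signs on the two cosets of $A_0'$. Compare this with Proposition 9 for $\pi^{-1}$, at an element $x'\in2A'$ of order at least 4. The comparison shows that the subgroup attached to $\pi^{-1}$ is $A'_0$, and then its homomorphism is $\pm L^{-1}$. Hence the first code is special too, with some element $w$.

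To compare the quotients, form the group
$$B=(A\oplus A')/\{(x,-Lx):x\in A_0\}.$$
It has exponent $2^s$ and contains $A$ and $A'$, each with index 2. For $y\in A\setminus A_0$, the element $e=-y-\pi(y)-o$ lies outside $A'$, and $2e=w'$ by (7). As in Section 5.1, $B\cong\mathbb Z_{2^s}\oplus A'/\langle w'\rangle$.

Changing the sign of $L$ does not change $B$ up to isomorphism. So the same argument for $\pi^{-1}$ gives $B\cong\mathbb Z_{2^s}\oplus A/\langle w\rangle$. Cancelling the cyclic factor yields condition 2.

Finally, a coordinate permutation that preserves a nonspecial code has $o=0$, and it has $A_0=A$ by what we have just proved. By Section 5.3 it is induced by an automorphism of $(A,z)$ that fixes $\overline T$. The columns are distinct, so this automorphism determines the permutation. ∎

## 6. Proof of Theorem 3

All characters in $X$ have order $p^s$ exactly when $z\in V$. The group $\operatorname{Aut}A$ is transitive on $V\setminus\{0\}$, since elements of maximal order generate direct summands. So each $A$ of order $p^{t+1}$ and exponent $p^s$ gives one pair $(A,z)$ up to isomorphism, and
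$$|\operatorname{Aut}(A,z)|=|\operatorname{Aut}A|/(p^r-1).$$
There are $m=n/p^{s-1}$ orbits of $U$ on $X$, and a frame makes one of $p^{s-2}$ choices in each. So there are $Q$ frames.

Let $\Gamma=\operatorname{Aut}(A,z)$ if $p^s\ne8$. If $p^s=8$, let $\Gamma=(A/A[4])\rtimes\operatorname{Aut}(A,z)$, where $b$ acts by the sign changes that define $T^b$. The group $\Gamma$ acts on $X$, commuting with $U$, and hence it acts on frames.

Frames in one $\Gamma$-orbit give equivalent codes, for any $r$, as in Section 5.1. By Theorem 2, among nonspecial frames with $r\ge3$, different groups or different orbits give inequivalent codes. Each $A$ has at most $|A|$ special frames.

**Counting orbits.** Let $\Gamma_1$ consist of the $\gamma\in\Gamma$ that multiply each $\chi\in X$ by some $u\equiv1\pmod{p^{s-1}}$. These elements fix all frames. Any other element that preserves every $U$-orbit fixes no frame.

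Suppose that $\gamma$, with automorphism part $L$, moves the orbit of $\chi_0$. For each of the $p^{s-1}$ elements $u\in U$, choose $a_u$ with $\chi_0(La_u-ua_u)\ne0$. Then $\gamma$ moves the orbit of every $\chi\in X$ that agrees with $\chi_0$ on all the elements $La_u-ua_u$. Such characters form a fraction at least $\delta=p^{-sp^{s-1}}$ of $X$.

So $\gamma$ has at most $(1-\delta/2)m$ cycles on the $U$-orbits, and it fixes at most $Q^{1-\delta/2}$ frames. By Burnside's lemma, the number of $\Gamma$-orbits on frames is
$$Q\,|\Gamma_1|/|\Gamma|+\mathcal E,\qquad0\le\mathcal E\le Q^{1-\delta/2}.\tag{9}$$
We have $|\Gamma|=p^{O(t^2)}$, there are $O(t^s)$ groups $A$, and $\log Q$ is proportional to $p^t$. The error terms and the special frames are therefore negligible.

**Groups with $r\ge3$.** Suppose that $\chi\circ L=u_\chi\chi$ for all $\chi\in X$. If $\chi_1,\chi_2,\chi_3\in X$ have independent restrictions to $V$, they generate $\mathbb Z_{p^s}^3$. Since $\chi_1+\chi_2-\chi_3\in X$, their multipliers coincide. Any two characters in $X$ with different restrictions to $V$ belong to such a triple. So $L$ is a scalar $u$.

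For $p^s\ne8$ this gives $|\Gamma_1|=p$. For $p^s=8$, the elements of $\Gamma_1$ are the pairs $(b,u)$ with $4b=0$, $u\in\{1,5\}$ or with $4b=z$, $u\in\{3,7\}$, so $|\Gamma_1|=4$. In both cases
$$|\Gamma_1|/|\Gamma|=\omega(A)/|\operatorname{Aut}A|.$$

**Size of the sum.** Put $\lambda_i=\dim p^{i-1}A/p^iA$, so that $\sum_{i=1}^s\lambda_i=t+1$ and $\lambda_s=r$. The standard formula [10, II.1] is
$$|\operatorname{Aut}A|=p^{\sum\lambda_i^2}\prod_{i=1}^s\ \prod_{j=1}^{\lambda_i-\lambda_{i+1}}(1-p^{-j})=\Theta\big(p^{\sum\lambda_i^2}\big).$$
Write $\lambda_i=(t+1)/s+x_i$. Then
$$\sum\lambda_i^2=\frac{(t+1)^2}s+\sum x_i^2,\qquad\sum\lambda_i^2-r=\frac{t(t+1)}s+\sum x_i^2-x_s.$$
The resulting Gaussian sums over $(x_i)$ are bounded uniformly in $t$, and some partition has all $|x_i|<1$. So the sum in Theorem 3 is $\Theta(p^{-t(t+1)/s})$ for $p^s\ne8$, and $\Theta(2^{-(t+1)^2/3})$ for $p^s=8$.

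**Groups with $r\le2$.** Here $\sum\lambda_i^2\ge(t-1)^2/(s-1)$. Also $|\Gamma_1|=p^{O(t)}$, because $\hat A$ is generated by at most $t+1$ elements of $X$, and each has boundedly many possible images. By (9), these groups contribute at most
$$Q\,p^{-t^2/(s-1)+O(t)}$$
classes. The same bound holds for their terms in the asserted formula. This is negligible against $Q\,p^{-t^2/s+O(t)}$, and the asymptotic formula follows.

**All alphabets.** There are $p^{O(t)}$ pairs $(A,z)$ with $|A|=p^{t+1}$. An orbit of characters of order $p^k\ge p^2$ accounts for $p^{k-1}$ coordinates and gives $p^{k-2}$ choices for the frame. Since $(k-2)/p^{k-1}\le p^{-2}$, each pair has at most $p^{n/p^2}$ frames. The case $s=3$ supplies the matching lower bound. ∎

For the numerical claim in the introduction, take $A=\mathbb Z_8^3$, so that $n=256$. Then $Q=2^{64}$ and $|\Gamma|/|\Gamma_1|=3\cdot2^{22}$. By (9) and Theorem 2, this group alone gives at least $2^{42}/3-512>10^{12}$ classes.
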